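\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Rbb{\mathbb{R}}
\def\Zbb{\mathbb{Z}}
\def\Bcal{\mathcal{B}}
\def\Ocal{\mathcal{O}}
\def\Scal{\mathcal{S}}
\def\one{\mathbf{1}}
\def\ra{\rightarrow}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Flag spheres for graded posets and Gorenstein alcoved polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reiner and Welker showed that the Eulerian polynomial of a graded poset is the $h$-polynomial of a simplicial polytope. Their polytope need not be flag, and their work left open whether a flag polytope always exists. We prove that it does. More generally, every Gorenstein alcoved polytope has a regular unimodular triangulation that is the join of a simplex with a sphere obtained from the boundary of a cross-polytope by edge stellations. It follows that its toric ideal has a squarefree quadratic Gorenstein initial ideal, and that the $\gamma$-vector of its $h^*$-polynomial is the $f$-vector of a flag complex. The proof adapts McConville's construction of the non-kissing complex: vertices are segments, and each stellation concatenates two of them. The same method applies to Gorenstein flow polytopes.
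\end{abstract}

\section{Introduction}

The Eulerian polynomial $W_P(t)$ of a finite poset $P$ counts the linear extensions of $P$ by descents, with respect to a natural labeling. It is also the $h^*$-polynomial of the \emph{order polytope} $\Ocal(P)$, the set of order-preserving maps $P\ra[0,1]$ \cite{stanley:two}. The poset is \emph{graded} if all of its maximal chains have the same number of elements. In that case $W_P(t)$ is palindromic and $\Ocal(P)$ is Gorenstein.

For graded $P$, Reiner and Welker \cite{rw} triangulated $\Ocal(P)$ by the join of a simplex with a polytopal sphere, the \emph{equatorial sphere}, whose $h$-polynomial is $W_P(t)$. They sought to connect the Neggers--Stanley conjecture on $W_P(t)$ with the Charney--Davis conjecture. The latter concerns spheres that are \emph{flag}, meaning that every minimal non-face has two vertices. The equatorial sphere is flag when $P$ has width at most two, but not in general. This leaves the following question.

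\begin{quote}
Is $W_P(t)$ the $h$-polynomial of a flag sphere for every graded poset $P$? Can that sphere be found in a triangulation of $\Ocal(P)$?
\end{quote}

There is an algebraic version. The toric ideal of $\Ocal(P)$ is the Hibi ideal. Its standard initial ideal is quadratic but usually not Gorenstein, while the equatorial initial ideal is Gorenstein but usually not quadratic. One would like both properties at once; see \cite{cht} for this circle of problems.

To our knowledge, positive answers were available only for special families. The best known is the product of two chains, where the non-crossing complex of Petersen, Pylyavskyy, and Speyer \cite{pps} and of Santos, Stump, and Welker \cite{ssw} provides the sphere. There is also numerical evidence. Gal \cite{gal} conjectured that flag spheres have nonnegative $\gamma$-vectors, and Br\"and\'en \cite{branden} proved this nonnegativity for $W_P(t)$ directly. Nevo and Petersen \cite{np} asked whether the $\gamma$-vector of a flag sphere is the $f$-vector of a flag or balanced complex. Recently, Shi and Wang \cite{sw} found a balanced complex with $f$-vector $\gamma(W_P)$ for posets of rank one, settling a conjecture of Petersen and Zhuang on zig-zag posets.

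We answer the question for all graded posets, and in a wider setting. An \emph{alcoved polytope} \cite{lp} is a polytope cut out by integer bounds on its coordinates and their differences. A lattice polytope $Q$ is \emph{Gorenstein of index $r$} if $rQ$ contains a lattice point at lattice distance one from every facet.

\begin{theorem}\label{thm_main}
Let $Q$ be a Gorenstein alcoved polytope of dimension $n\geq 1$ and index $r$. Then $Q$ has a regular unimodular triangulation that is the join of an $(r-1)$-simplex with a complex $\Gamma$, where $\Gamma$ is obtained from the boundary of the $(n+1-r)$-dimensional cross-polytope by a sequence of edge stellations.
\end{theorem}

\begin{corollary}\label{cor_main}
Let $Q$ be a Gorenstein alcoved polytope.
\begin{enumerate}
\item $h^*_Q(t)$ is the $h$-polynomial of a flag simplicial polytope.
\item The toric ideal of $Q$ has an initial ideal that is generated by squarefree quadratic monomials and has a Gorenstein quotient.
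\item The $\gamma$-vector of $h^*_Q(t)$ is the $f$-vector of a flag complex. In particular, it is nonnegative.
\end{enumerate}
For a graded poset $P$, these statements apply to $W_P(t)$ and to the Hibi ideal of $P$.
\end{corollary}

Every flag complex has the $f$-vector of a balanced complex \cite{frohmader}. Thus part (3) strengthens the result of Shi and Wang and extends it to every rank. The corollary also covers polytopes other than order polytopes, such as the hypersimplices $\Delta_{k,2k}$ and all reflexive alcoved polytopes.

The method comes from McConville's work on Grid-Tamari orders \cite{mcconville}. There the non-kissing complex of a grid shape is built from a smaller one by a suspension and an ordered list of edge stellations \cite[Section 4]{mcconville}, and it is studied through segments that are composed by concatenation \cite[Section 6]{mcconville}. We combine these two devices; the lattice-theoretic results of that paper are not needed. In place of the grid we use a directed graph whose vertices are subsets of the ranks of $P$. Whenever two adjacent segments can be concatenated, we stellate the edge between them. The main point is to find an order of stellations for which the resulting sphere lifts to a triangulation of $Q$. The order we use is the classical greedy rule for matchings in a bipartite graph with nested neighborhoods.

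Section \ref{sec_fans} collects facts on stellations and gives a criterion for lifting a fan to a triangulation. Section \ref{sec_gluing} describes the concatenation procedure in general. In Section \ref{sec_alcoved} we encode Gorenstein alcoved polytopes by directed graphs, and in Section \ref{sec_segments} we attach a complex of segments to each such graph. Theorem \ref{thm_main} is proved in Section \ref{sec_proof}. Section \ref{sec_flow} gives a second application, to flow polytopes.

\section{Fans and stellations}\label{sec_fans}

Let $\{s,t\}$ be an edge of a simplicial complex $\Gamma$. The \emph{stellation} of $\Gamma$ at $\{s,t\}$ has one new vertex $w$. Its faces are
\begin{itemize}
\item the faces of $\Gamma$ that do not contain $\{s,t\}$, and
\item the sets $F\cup\{w\}$ such that $\{s,t\}\not\subseteq F$ and $F\cup\{s,t\}\in\Gamma$.
\end{itemize}
Replacing $w$ by $s$ and $t$ therefore turns any face of the new complex into a face of $\Gamma$. We call this \emph{undoing} the stellation.

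Let $\Scal_m$ be the class of complexes obtained from the boundary of the $m$-dimensional cross-polytope by edge stellations. The only member of $\Scal_0$ is $\{\emptyset\}$. Edge stellations preserve flagness and polytopality, so each member of $\Scal_m$ is the boundary of a flag simplicial $m$-polytope. Stellations commute with joins, so the join of a member of $\Scal_a$ and a member of $\Scal_b$ lies in $\Scal_{a+b}$. For $\Gamma\in\Scal_m$, the $h$-polynomial and the $\gamma$-vector are defined by
$$h_\Gamma(t)=\sum_{F\in\Gamma}t^{|F|}(1-t)^{m-|F|}=\sum_i\gamma_i\,t^i(1+t)^{m-2i}.$$

\begin{theorem}[\cite{aisbett}, Theorem 1.3; see also \cite{bv}]\label{thm_aisbett}
For $\Gamma\in\Scal_m$, there is a flag complex that has exactly $\gamma_i$ faces with $i$ vertices, for every $i$.
\end{theorem}

Let $N$ be a lattice. A map $g$ from the vertices of $\Gamma$ to $N$ \emph{realizes} $\Gamma$ if
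\begin{itemize}
\item it sends each facet to a basis of $N$,
\item each point of $N\otimes\Rbb$ can be written uniquely as $\sum_s c_s\,g(s)$, where all $c_s\geq 0$ and $\{s:\ c_s>0\}\in\Gamma$, and
\item there is a convex function $\psi$ on $N\otimes\Rbb$ whose maximal domains of linearity are the cones spanned by the facets.
\end{itemize}
In other words, the faces of $\Gamma$ span a complete, unimodular, projective fan. Realizations of two complexes give a realization of their join in the direct sum of the lattices.

\begin{lemma}\label{lem_realize}
If $g$ realizes $\Gamma$, then setting $g(w)=g(s)+g(t)$ realizes the stellation of $\Gamma$ at $\{s,t\}$.
\end{lemma}

\begin{proof}
The new facets are sent to bases. Given a point with coefficients $c$, put $c_w=\min(c_s,c_t)$ and subtract this amount from $c_s$ and from $c_t$. This step is reversible, and it gives the required unique expression. The function $c_w$ is continuous and linear on each new cone. Within an old cone it is concave and bends exactly along the new walls. Hence $\psi-\epsilon c_w$ is a suitable convex function for small $\epsilon>0$.
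\end{proof}

For a nonempty finite set $X$, let $\Bcal(X)$ be the complex of chains of nonempty proper subsets of $X$. It is realized in $\Zbb^X/\Zbb\one_X$ by $A\mapsto\one_A$, where $\one_A$ is the indicator vector of $A$. This is the braid fan, with $\psi(x)=\sum_{a,b}|x_a-x_b|$. The next lemma is known \cite{bv}.

\begin{lemma}\label{lem_braid}
$\Bcal(X)\in\Scal_{|X|-1}$.
\end{lemma}

\begin{proof}
The case $|X|=1$ is trivial. Let $X=Y\sqcup\{p\}$ with $Y\neq\emptyset$, and suspend $\Bcal(Y)$ with two new vertices named $Y$ and $\{p\}$. For each vertex $S$ of $\Bcal(Y)$, larger sets first, stellate the edge $\{S,\{p\}\}$ and name the new vertex $S\cup\{p\}$.

A new vertex is adjacent to $S$, to $\{p\}$, and to their common neighbors. By induction on the number of steps, the common neighbors at that moment are the nonempty sets $T\subsetneq S$ and the sets $T\cup\{p\}$ with $S\subsetneq T\subsetneq Y$. Only the stellated edges are removed. So two vertices of the final complex are adjacent exactly when they are comparable. This complex is flag, so it equals $\Bcal(X)$. The lemma follows by induction on $|X|$.
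\end{proof}

Our last preliminary turns a fan into a triangulation. Projecting along a special simplex in this way goes back to \cite{rw}, \cite{athanasiadis}, and \cite{br}.

\begin{lemma}\label{lem_lift}
Let $\Lambda$ be a lattice with integral linear forms $\hgt$ and $\ell_e$ for $e\in E=E_0\sqcup\cdots\sqcup E_{r-1}$. Put
$$C=\{y\in\Lambda\otimes\Rbb:\ \ell_e(y)\geq 0\mbox{ for all }e\},\qquad Q=\{y\in C:\ \hgt(y)=1\}.$$
Let $\rho_0,\ldots,\rho_{r-1}\in Q\cap\Lambda$ satisfy $\ell_e(\rho_j)=1$ for $e\in E_j$ and $\ell_e(\rho_j)=0$ otherwise. Let $\pi:\Lambda\ra N$ be a surjection of lattices whose kernel is generated by the $\rho_j$. Suppose that $\Gamma$ is realized in $N$ by $s\mapsto\pi(v(s))$, where $v(s)\in Q\cap\Lambda$, and that
\begin{itemize}
\item[(T)] for each $F\in\Gamma$ and each $j$, there is $e\in E_j$ with $\ell_e(v(s))=0$ for all $s\in F$.
\end{itemize}
Then the points $v(s)$ and $\rho_j$ are the vertices of a regular unimodular triangulation of $Q$, namely the join of $\Gamma$ with the simplex $\{\rho_0,\ldots,\rho_{r-1}\}$.
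\end{lemma}

\begin{proof}
By (T) each $E_j$ is nonempty, so the $\rho_j$ are linearly independent. Expanding $\pi(y)$ in the realization of $\Gamma$, we see that each $y\in\Lambda\otimes\Rbb$ has a unique expression
$$y=\sum_s c_s\,v(s)+\sum_j t_j\,\rho_j$$
with $c_s\geq 0$, $t_j\in\Rbb$, and $F=\{s:\ c_s>0\}\in\Gamma$. If all $t_j\geq 0$, then $y\in C$. Conversely, if $y\in C$, then the element $e\in E_j$ given by (T) shows that $t_j=\ell_e(y)\geq 0$. So the faces of the join span a simplicial fan with support $C$. All of its generators have height one, so it cuts out a triangulation of $Q$.

For a facet $F$ of $\Gamma$, the vectors $\pi(v(s))$ with $s\in F$ form a basis of $N$. Hence the $v(s)$ together with the $\rho_j$ form a basis of $\Lambda$, and the triangulation is unimodular. The corresponding simplex is the intersection of $Q$ with the preimage of the cone spanned by $F$. These simplices are therefore the maximal domains of linearity of the convex function $\psi\circ\pi$ on $Q$, which proves regularity.
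\end{proof}

\section{Concatenation by stellations}\label{sec_gluing}

Let $\Gamma_0$ be a complex realized by $g$, and call its vertices \emph{letters}. A \emph{gluing rule} is a set of ordered pairs of letters, called \emph{joints} and written $\alpha\ra\beta$, together with a positive integer for each joint, called its \emph{stage}. We require that no face of $\Gamma_0$ contains a directed cycle of joints. Loops count as cycles.

A \emph{segment} is a nonempty word $s=\alpha_1\cdots\alpha_k$ whose letters lie in a common face of $\Gamma_0$ and satisfy $\alpha_1\ra\cdots\ra\alpha_k$. Its letters are distinct, so there are finitely many segments. Put $g(s)=\sum_l g(\alpha_l)$. We say that $s$ is \emph{composable with $t$ at stage $q$} if the last letter of $s$ and the first letter of $t$ form a joint of stage $q$. The concatenated word is written $s\circ t$.

Starting from $\Gamma_0$, perform the following for $q=1,2,\ldots$ in turn.
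\begin{quote}
As long as the current complex has an edge $\{s,t\}$ with $s$ composable with $t$ at stage $q$, stellate one such edge and name the new vertex $s\circ t$.
\end{quote}
The choices within a stage are arbitrary. Let $\Gamma_q$ be the complex at the end of stage $q$, and let $\Gamma_\infty$ be the complex after the last stage. For a face $F$ of $\Gamma_\infty$, let $F^q$ be the set of pieces obtained by cutting the members of $F$ at all of their joints of stage greater than $q$.

\begin{lemma}\label{lem_gluing}
The procedure stops. The vertices of $\Gamma_\infty$ are segments, and $g$ realizes $\Gamma_\infty$. For every $F\in\Gamma_\infty$:
\begin{enumerate}
\item the letters occurring in members of $F$ form a face of $\Gamma_0$;
\item for every $q$, no member of $F^q$ is composable at stage $q$ with a member of $F^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Undoing a stellation does not change the set of letters occurring in a face. By induction, (1) holds for each complex produced along the way. Applied to the edge $\{s,t\}$, it shows that $s\circ t$ is a segment. Since $g(s\circ t)=g(s)+g(t)$, Lemma \ref{lem_realize} shows that $g$ realizes the next complex. In particular, $g(s\circ t)$ spans a new ray, so the name $s\circ t$ was not already in use. There are finitely many segments, so the procedure stops.

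All joints inside a vertex of $\Gamma_q$ have stage at most $q$, and every later stellation concatenates along a joint of stage greater than $q$. Hence undoing all stellations after stage $q$ turns $F$ into $F^q$, and so $F^q\in\Gamma_q$. Two distinct members of $F^q$ form an edge of $\Gamma_q$. They are not composable at stage $q$, because that stage has ended. Finally, a segment composable with itself would give a directed cycle of joints in a face of $\Gamma_0$.
\end{proof}

\section{Gorenstein alcoved polytopes}\label{sec_alcoved}

A \emph{cyclically graded digraph} $D$ is a strongly connected directed graph with at least two vertices, together with a partition $V=V_0\sqcup\cdots\sqcup V_{r-1}$ of its vertices such that each arc goes from some $V_j$ to $V_{j+1}$. Indices are read modulo $r$, and $r=1$ is allowed. Let $E_j$ be the set of arcs with tail in $V_j$.

Set $\Lambda=(\Zbb^V/\Zbb\one_V)\times\Zbb$ and $\hgt(x,h)=h$. For an arc $e=(a,b)$, define
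$$\ell_e(x,h)=\begin{cases}x_b-x_a&\mbox{if }e\notin E_{r-1},\\ x_b-x_a+h&\mbox{if }e\in E_{r-1}.\end{cases}$$
Let $Q(D)$ be the polytope defined by $\hgt=1$ and $\ell_e\geq 0$ for all arcs $e$. It is bounded because $D$ is strongly connected.

\begin{example}\label{ex_poset}
Let $P$ be a graded poset with ranks $V_1,\ldots,V_{r-1}$, and let $V_0=\{0\}$. Draw an arc from $a$ to $b$ whenever $b$ covers $a$. Add arcs from $0$ to the minimal elements and from the maximal elements to $0$. Normalizing $x_0=0$ gives $Q(D)=\Ocal(P)$.
\end{example}

\begin{example}
Replace each edge of a connected graph by two opposite arcs. With $r=1$, we obtain the polytope defined by $|x_a-x_b|\leq 1$ for all edges $ab$. If the graph is bipartite, we may also take $r=2$. For a cycle of length $2k$, this second choice gives the hypersimplex $\Delta_{k,2k}$.
\end{example}

After adding a coordinate $x_0=0$, any alcoved polytope lies in a space $\Rbb^V/\Rbb\one_V$ and is defined by inequalities $x_b-x_a+c\geq 0$ with $c\in\Zbb$. If one of these holds with equality on the whole polytope, we can use it to eliminate a coordinate. So it suffices to consider full-dimensional polytopes.

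\begin{lemma}\label{lem_normal}
A full-dimensional Gorenstein alcoved polytope $Q\subseteq\Rbb^V/\Rbb\one_V$ of positive dimension and index $r$ is a lattice translate of $Q(D)$, for a cyclically graded digraph $D$ on $V$ with $r$ classes.
\end{lemma}

\begin{proof}
Let $D$ have an arc $(a,b)$ for each facet inequality $x_b-x_a+c_{ab}\geq 0$. If no arc left some nonempty proper subset $U$ of $V$, then $Q$ would be unbounded in the direction $\one_U$. Hence $D$ is strongly connected.

The Gorenstein condition provides $z\in\Zbb^V$ with $z_b-z_a+rc_{ab}=1$ for every arc. Write $z_a=rq_a+i_a$ with $0\leq i_a<r$, and let $V_j=\{a:\ i_a=j\}$. Then $i_b\equiv i_a+1\pmod r$ along each arc. Moreover,
$$c_{ab}+q_b-q_a=(1+i_a-i_b)/r,$$
which equals $1$ if $i_a=r-1$ and $0$ otherwise. Thus $Q-q=Q(D)$.
\end{proof}

For $0\leq j\leq r-1$, define
$$\rho_j=(\one_{V_{j+1}\cup\cdots\cup V_{r-1}},\,1)\in\Lambda,$$
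where the union is empty for $j=r-1$. Then $\ell_e(\rho_j)$ is $1$ for $e\in E_j$ and $0$ otherwise. Put
$$N=\bigoplus_{j=0}^{r-1}\Zbb^{V_j}/\Zbb\one_{V_j},$$
and let $\pi:\Lambda\ra N$ send $(x,h)$ to the class of $x$. This map is surjective. Its kernel consists of the pairs $(x,h)$ with $x$ constant on each $V_j$, so it is generated by the $\rho_j$. These are the data required in Lemma \ref{lem_lift}.

\section{The complex of segments}\label{sec_segments}

Fix a cyclically graded digraph $D$. A \emph{block} is a nonempty proper subset of some class $V_j$. Let
$$\Gamma_0=\Bcal(V_0)*\cdots*\Bcal(V_{r-1}).$$
Its vertices are the blocks, and a set of blocks is a face when its members in each class form a chain. The map $g(A)=\one_A$ realizes $\Gamma_0$ in $N$. By Lemma \ref{lem_braid}, $\Gamma_0\in\Scal_{|V|-r}$.

For $A\subseteq V$, let $\nabla A$ be the set of heads of arcs with tail in $A$. By strong connectivity, $\nabla V_j=V_{j+1}$, and $\nabla A\neq\emptyset$ whenever $A\neq\emptyset$. For blocks $A$ and $B$, we declare
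$$A\ra B\ \mbox{ if }\ \nabla A\subseteq B,\qquad\mbox{with stage }|V|-|A|.$$
Thus larger blocks are glued first.

\begin{claim}
This is a gluing rule.
\end{claim}

\begin{proof}
Suppose a face of $\Gamma_0$ contains a directed cycle of joints. Let $U$ be the union of the blocks on the cycle. Then $U\neq\emptyset$ and $\nabla U\subseteq U$. Each set $U\cap V_j$ is either empty or the largest member of a chain of blocks, so $U\neq V$. This contradicts strong connectivity.
\end{proof}

Let $\Gamma(D)$ be a complex $\Gamma_\infty$ produced by this rule. By construction, $\Gamma(D)\in\Scal_{|V|-r}$. To a segment $s=A_1\cdots A_k$ with $A_k\subseteq V_i$, we associate the lattice point
$$v(s)=\rho_i+\sum_{l=1}^k(\one_{A_l},0).$$
It satisfies $\hgt(v(s))=1$ and $\pi(v(s))=g(s)$.

The \emph{steps} of $s$ are the pairs
$$(\emptyset,A_1),\ (A_1,A_2),\ \ldots,\ (A_{k-1},A_k),\ (A_k,V_{i+1}).$$
The first of these is \emph{initial} and the last is \emph{terminal}. A step $(A,B)$ has \emph{level} $j$ if $B\subseteq V_{j+1}$, in which case $A\subseteq V_j$.

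\begin{claim}\label{claim_slack}
For an arc $e=(a,b)\in E_j$, the value $\ell_e(v(s))$ is the number of steps $(A,B)$ of $s$ of level $j$ with $a\notin A$ and $b\in B$. In particular, $v(s)\in Q(D)$.
\end{claim}

\begin{proof}
We have $\ell_e(\one_A,0)=\one_A(b)-\one_A(a)$ and $\ell_e(\rho_i)=\one_{V_{i+1}}(b)$. Regrouping the terms gives
$$\ell_e(v(s))=\sum_{(A,B)}\bigl(\one_B(b)-\one_A(a)\bigr),$$
where the sum runs over the steps of $s$. Steps of level other than $j$ contribute $0$. Every step satisfies $\nabla A\subseteq B$, so $a\in A$ implies $b\in B$. Hence a step of level $j$ contributes $1$ if $a\notin A$ and $b\in B$, and $0$ otherwise.
\end{proof}

\begin{example}\label{ex_chains}
Let $P$ consist of three disjoint chains $a_i<b_i$, and form $D$ as in Example \ref{ex_poset}. Then $\Gamma_0$ is the join of two hexagons. We first stellate the three edges joining $\{a_i,a_j\}$ to $\{b_i,b_j\}$. We then stellate the nine edges joining some $\{a_i\}$ to a block containing $b_i$. The result is a flag $3$-sphere with $24$ vertices. This agrees with $h_1=24-4$ in
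$$W_P(t)=1+20t+48t^2+20t^3+t^4.$$

The order of the stages matters. If we began by stellating the edge between $\{a_1\}$ and $\{b_1,b_2\}$, the new vertex would form a face with $\{a_1,a_2\}$ and $\{b_1\}$. No two members of this face are composable, so it would survive to the end. By Claim \ref{claim_slack}, each arc $(a_i,b_i)$ gives a positive value on one of its members, so condition (T) would fail.
\end{example}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

It remains to verify condition (T) for $\Gamma(D)$. Fix a face $F$ of $\Gamma(D)$ and an index $j$, and consider the steps of level $j$ of all members of $F$. By Lemma \ref{lem_gluing}(1), the blocks that occur in these members form a chain in each class. We may therefore make the following definitions.
\begin{itemize}
\item Let $A^*$ be the smallest set $A$ such that $(A,V_{j+1})$ is one of the terminal steps under consideration. If there is no such step, let $A^*=V_j$.
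\item Let $B^*$ be the largest set $B$ such that $(A,B)$ is one of the steps under consideration and $A\subsetneq A^*$. If there is no such step, let $B^*=\emptyset$.
\end{itemize}
By the choice of $A^*$, a step $(A,B)$ with $A\subsetneq A^*$ is not terminal. So $B^*$ is either empty or a block.

\begin{claim}\label{claim_escape}
$\nabla A^*\not\subseteq B^*$.
\end{claim}

\begin{proof}
If $B^*=\emptyset$, this holds because $\nabla A^*\neq\emptyset$. If $A^*=V_j$, it holds because $\nabla V_j=V_{j+1}$. So assume that both sets are blocks, and suppose $\nabla A^*\subseteq B^*$. Then $A^*\ra B^*$ is a joint of stage $q=|V|-|A^*|$.

Some member of $F$ ends with $A^*$, so some member of $F^q$ ends with $A^*$. Also, some member of $F$ has a step $(A,B^*)$ with $A\subsetneq A^*$. This step is either initial or a joint of stage $|V|-|A|>q$. In both cases, some member of $F^q$ begins with $B^*$. This contradicts Lemma \ref{lem_gluing}(2).
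\end{proof}

\begin{claim}\label{claim_tight}
There is an arc $e\in E_j$ with $\ell_e(v(s))=0$ for all $s\in F$.
\end{claim}

\begin{proof}
By Claim \ref{claim_escape}, there is an arc $e=(a,b)$ with $a\in A^*$ and $b\notin B^*$. Let $(A,B)$ be a step of level $j$ of a member of $F$. The sets $A$ and $A^*$ are comparable. If $A\supseteq A^*$, then $a\in A$. If $A\subsetneq A^*$, then $B\subseteq B^*$, so $b\notin B$. Thus no step is counted in Claim \ref{claim_slack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lem_normal}, we may assume $Q=Q(D)$, where $D$ has $n+1$ vertices and $r$ classes. The complex $\Gamma(D)$ lies in $\Scal_{n+1-r}$. By Lemma \ref{lem_gluing}, it is realized by $s\mapsto\pi(v(s))$. The points $v(s)$ lie in $Q$ by Claim \ref{claim_slack}, and condition (T) is Claim \ref{claim_tight}. Lemma \ref{lem_lift} now gives the triangulation.
\end{proof}

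\begin{proof}[Proof of Corollary \ref{cor_main}]
The $h^*$-polynomial of a lattice polytope equals the $h$-polynomial of any unimodular triangulation \cite{stanley:decomp}. Joining with a simplex does not change the $h$-polynomial, so $h^*_Q=h_\Gamma$. This gives (1), and (3) follows from Theorem \ref{thm_aisbett}.

The Stanley--Reisner ideal of a regular unimodular triangulation is an initial ideal of the toric ideal \cite[Chapter 8]{sturmfels}. In our case it is quadratic because $\Gamma$ is flag. Its quotient is a polynomial ring over the Stanley--Reisner ring of the sphere $\Gamma$, so it is Gorenstein. This proves (2). Graded posets are covered by Example \ref{ex_poset}.
\end{proof}

\section{Gorenstein flow polytopes}\label{sec_flow}

Let $G$ be a finite acyclic directed graph, possibly with parallel edges, that has a unique source and a unique sink, distinct from each other. The remaining vertices are called \emph{inner}, and a directed path from the source to the sink is a \emph{route}. The \emph{flow polytope} of $G$ is the set of nonnegative flows of total value one.

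We assume that each inner vertex has equal indegree and outdegree. Braun and Cornejo \cite{bc} studied Gorenstein flow polytopes through this condition and constructed an analogue of the equatorial triangulation for them. Flag triangulations of all flow polytopes were given by Danilov, Karzanov, and Koshevoy \cite{dkk}, but these need not be joins of a simplex with a sphere. Lemma \ref{lem_gluing} yields both properties together.

\begin{theorem}\label{thm_flow}
The flow polytope of $G$ has a regular unimodular triangulation that is the join of a simplex with a member of some class $\Scal_m$. Consequently, statements (1)--(3) of Corollary \ref{cor_main} hold for it.
\end{theorem}

We first build the complex that takes the place of $\Bcal(X)$. Let $\Zbb^d_0$ be the lattice of integer vectors with coordinate sum zero, and write $\epsilon_1,\ldots,\epsilon_d$ for the standard basis of $\Zbb^d$.

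\begin{claim}\label{claim_roots}
Some complex $K_d\in\Scal_{d-1}$ is realized in $\Zbb^d_0$ by vectors of the form $\epsilon_l-\epsilon_i$, in such a way that no face contains both a vector $\epsilon_j-\epsilon_i$ and a vector $\epsilon_l-\epsilon_j$.
\end{claim}

\begin{proof}
Realize the boundary of the cross-polytope by the vectors $\pm(\epsilon_{i+1}-\epsilon_i)$. View these letters as unit moves up or down along $1,\ldots,d$. Two consecutive moves in the same direction that meet at $j$ form a joint of stage $j$. This is a gluing rule, and its segments are monotone walks. A walk from $i$ to $l$ has vector $\epsilon_l-\epsilon_i$. Let $K_d$ be the resulting complex.

Suppose a face $F$ contains a walk ending at $j$ and a walk starting at $j$. If they have opposite directions, they contain two opposite letters, contrary to Lemma \ref{lem_gluing}(1). If they have the same direction, two members of $F^j$ are composable at stage $j$, contrary to Lemma \ref{lem_gluing}(2).
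\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flow}]
Pairing incoming with outgoing edges at each inner vertex partitions the edges of $G$ into routes $R_0,\ldots,R_{r-1}$. Let $\Lambda$ be the lattice of integer flows, with values of any sign. Let $\hgt$ be the total value and $\ell_e$ the value on the edge $e$. Let $E_j$ be the edge set of $R_j$, and let $\rho_j$ be its indicator vector.

Given a flow, an inner vertex $u$, and a route $R_j$ through $u$, record the value on the edge of $R_j$ leaving $u$ minus the value on the edge of $R_j$ entering $u$. This defines a map
$$\pi:\Lambda\ra N=\bigoplus_{u\ \mathrm{inner}}\Zbb_0^{d(u)},$$
where $d(u)$ is the indegree of $u$. A flow is freely determined by these differences and by its values on the first edges of the $R_j$. So $\pi$ is surjective, and its kernel is generated by the $\rho_j$.

Let $\Gamma_0$ be the join of the complexes $K_{d(u)}$. We read a letter $\epsilon_l-\epsilon_i$ in the summand of $u$ as a \emph{switch} at $u$ from $R_i$ onto $R_l$. Number the vertices of $G$ by positive integers that increase along edges. A switch onto $R_j$ at $u$ and a switch off $R_j$ at $w$ form a joint of stage $w$ whenever $u<w$. This is a gluing rule. Let $\Gamma$ be the resulting complex, which lies in $\Scal_m$ for $m=\sum_u(d(u)-1)$.

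A segment $s$ describes a route of $G$ that follows the $R_j$ and changes from one to another exactly at the switches of $s$. Let $v(s)$ be the indicator vector of this route. Then $\pi(v(s))=g(s)$, so by Lemma \ref{lem_lift} it suffices to check (T).

Fix $F\in\Gamma$ and $j$. Let $w$ be the last vertex at which some member of $F$ begins with a switch off $R_j$. If there is no such vertex, let $w$ be the source. Let $e$ be the edge of $R_j$ leaving $w$. Suppose the route of some $s\in F$ uses $e$, and consider its maximal stretch along $R_j$ containing $e$.

This stretch cannot start at the source, since $s$ would then begin with a switch off $R_j$ later than $w$. So it starts with a switch $\alpha$ onto $R_j$ at an inner vertex $u\leq w$. In particular, $w$ is not the source, and some member of $F$ begins with a switch $\beta$ off $R_j$ at $w$. By Lemma \ref{lem_gluing}(1) and Claim \ref{claim_roots}, we have $u\neq w$. Hence $\alpha\ra\beta$ is a joint of stage $w$.

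The letter $\alpha$ is either the last letter of $s$ or is followed by a switch at a vertex later than $w$. Thus $F^w$ has a member ending with $\alpha$, as well as a member beginning with $\beta$. This contradicts Lemma \ref{lem_gluing}(2). Therefore $\ell_e(v(s))=0$ for all $s\in F$, which proves (T). The final assertion follows as in the proof of Corollary \ref{cor_main}.
\end{proof}

\end{document}
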